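\documentclass[12pt]{amsart}
\usepackage{fullpage,times,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathfrak{p}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Severi Degrees Satisfy No Toda Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurwitz numbers of all genera are determined by a single Toda equation. We prove that Severi degrees admit no such equation. For every nonsingular projective surface with $p_g=0$, the derivatives and shifts of the Severi partition function are algebraically independent, even over the potentials of fixed genus. In particular, Kontsevich's equation for $\PP^2$ has no extension of finite order to all genera. We also prove that the matrix elements of the exponential of the Cooper--Pandharipande operator $\sM_S$ satisfy no algebraic differential-difference equation in the Fock space variables. Unlike double Hurwitz numbers, they do not form a KP or Toda tau function.
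\end{abstract}

\maketitle

\section{Introduction}

Let $N_{g,d}$ be the number of irreducible complex plane curves of degree $d$ and geometric genus $g$ through $3d+g-1$ general points. Kontsevich's recursion \cite{KM} computes the numbers $N_{0,d}$ from one another, with no auxiliary counts. It raises a basic question:

\vspace{8pt}
\noindent {\em Is there one closed equation for the numbers $N_{g,d}$ in all genera?}
\vspace{8pt}

Differential equations are known in genus 1 by the work of Eguchi, Hori, and Xiong, Getzler, and Pandharipande \cite{EHX,Ge,P1}, and in genus 2 by the work of Belorousski and Pandharipande \cite{BP}. The methods which reach every genus first enlarge the problem. The recursion of Caporaso and Harris \cite{CH} uses tangency conditions of all orders, and the Virasoro constraints use all descendents. The Dubrovin--Zhang hierarchy \cite{BPS,DZ} is defined by infinite series in the derivatives.

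For covers of $\PP^1$, the answer is positive. Hurwitz numbers satisfy a Toda equation, and double Hurwitz numbers form a tau function of the Toda hierarchy \cite{O,P2}. Both facts are proven in Fock space. Bilinear equations are now known for further targets of dimension 1; see \cite{Mi} for recent results.

With the Hurwitz case as their model, Cooper and Pandharipande \cite{CP} found an operator $\sM_S$ on Fock space whose exponential computes Severi degrees. Block and G\"ottsche \cite{BG} extended the formalism to other toric surfaces and to refined counts. No analogue of the Toda equations was found.

We prove here that none exists. Theorem \ref{T1} excludes algebraic differential-difference equations for the Severi partition function of every surface with $p_g=0$, including $\PP^2$, $\PP^1\times\PP^1$, and $E\times\PP^1$ for an elliptic curve $E$. As a consequence, the partition function of a surface satisfies an algebraic differential equation only when all invariants with point conditions vanish. Theorem \ref{T2} gives the parallel result for the matrix elements of $\exp(t\sM_S)$, with all tangency conditions allowed. The proofs are independent. The first obstruction comes from modular forms, and the second from the vertex operator contained in $\sM_S$.

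\section{Hurwitz theory}

We recall the two statements whose analogues will be studied. Let $H^\bullet_{g,d}$ be the weighted number of possibly disconnected covers of $\PP^1$ of genus $g$ and degree $d$ with simple branching over fixed points, and let
$$\sZ^{\PP^1}(t,Q)=1+\sum_{d>0}\sum_g H^\bullet_{g,d}\,\frac{t^{2d+2g-2}}{(2d+2g-2)!}\,Q^d .$$
The Toda equation, predicted in \cite{P2} and proven in \cite{O}, is
\begin{equation}\label{toda}
(Q\partial_Q)^2\log \sZ^{\PP^1}(t,Q)=Q\,\frac{\sZ^{\PP^1}(t,e^tQ)\,\sZ^{\PP^1}(t,e^{-t}Q)}{\sZ^{\PP^1}(t,Q)^2}\ .
\end{equation}
After clearing denominators, \eqref{toda} is a polynomial relation among finitely many derivatives and multiplicative shifts of $\sZ^{\PP^1}$.

More generally, let $\sM_H$ be the cut-and-join operator. The generating series of all matrix elements of $\exp(t\sM_H)$ is a tau function of the Toda hierarchy \cite{O}. The times are the variables which record the ramification over $0$ and $\infty$, while $t$ is a parameter.

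\section{Severi theory}

\subsection{Partition function}
Let $S$ be a nonsingular complex projective surface with canonical class $K$, and let $\Lambda$ be the lattice of divisors modulo numerical equivalence. As in \cite{CP}, the Severi degree is the Gromov--Witten invariant
$$N^\bullet_{g,\beta}=\int_{[\overline M^\bullet_{g,n}(S,\beta)]^{vir}}\prod_{i=1}^n \mathrm{ev}_i^*(\pt),\qquad n=g-1-K\cdot\beta .$$
Here $\pt$ is the point class, and the domain may be disconnected but has no contracted connected component. For $\beta\in\Lambda$, we sum over the homology classes lying over $\beta$. Let
$$\sZ^S=\sum_{\beta}\sZ_\beta(t)\,Q^\beta,\qquad \sZ_0=1,\qquad \sZ_\beta(t)=\sum_g N^\bullet_{g,\beta}\,\frac{t^n}{n!}\ ,$$
where $\beta$ runs over the effective classes. The genus is determined by $n$ and $\beta$, so no genus variable is needed. The connected series is $\sY^S=\log\sZ^S$.

\subsection{Equations}
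Fix a basis of $\Lambda$. For a multi-index $I$, let $\beta^I$ be the corresponding monomial in the coordinates of $\beta$. Let $y$ be a new variable. For $\lambda\in\mathrm{Hom}(\Lambda,\Z)$, define derivatives and shifts by
$$D^IQ^\beta=\beta^IQ^\beta,\qquad \sigma_\lambda Q^\beta=y^{\lambda(\beta)}Q^\beta .$$
Any function of $t$ transcendental over $\C(t)$ may be substituted for $y$. In \eqref{toda}, $y=e^t$.

We allow a large ring of coefficients. Let $\mathcal A$ be the ring of series $\sum_\beta a_\beta(t)Q^\beta$, summed over effective classes, where $a_\beta\in\C[t]$ and $\deg a_\beta$ grows at most linearly in $\beta$. Besides polynomials, $\mathcal A$ contains the genus $g$ part of $\sY^S$ for every $g$, together with all its derivatives.

\begin{Theorem}\label{T1}
If $p_g(S)=0$, the series
$$\sigma_\lambda D^I\partial_t^{\,j}\,\sZ^S,$$
for all $\lambda$, $I$, and $j$, are algebraically independent over $\mathcal A[y^{\pm1}]$. The same holds for $\sY^S$.
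\end{Theorem}

If $p_g(S)>0$, the virtual class is supported on maps with image in a fixed canonical divisor \cite{KL,LP}. A general point condition cannot be met, so $\partial_t\sZ^S=0$. We obtain a classification.

\begin{Corollary}
The series $\sZ^S$ satisfies a nontrivial algebraic partial differential equation if and only if $p_g(S)>0$.
\end{Corollary}

\subsection{$\PP^2$}
The genus 0 part $\Phi$ of $\sY^{\PP^2}$ satisfies Kontsevich's equation
$$\Phi_{ttt}=(D^2\Phi_t)^2-D^3\Phi\cdot D\Phi_{tt},\qquad D=Q\partial_Q .$$
In terms of coefficients, an equation of this kind in all genera would read
\begin{equation}\label{rec}
\sum_{k,a,b}\ \sum_{\substack{d_1+\dots+d_k=d-a\\ g_1+\dots+g_k=g-b}} p_{k,a,b}(d_1,g_1,\dots,d_k,g_k)\prod_{i=1}^k\frac{N_{g_i,d_i}}{(3d_i+g_i-1)!}=0 .
\end{equation}
The outer sum is finite, $k\geq1$, and $p_{k,a,b}$ is a polynomial symmetric in the pairs $(d_i,g_i)$.

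\begin{Corollary}
If \eqref{rec} holds for all $g\in\Z$ and all large $d$, then every $p_{k,a,b}$ is zero.
\end{Corollary}

Indeed, multiplying \eqref{rec} by $t^{3d+g}Q^d$ and summing gives a differential equation for $\sY^{\PP^2}$ with Laurent polynomial coefficients, which is nontrivial if some $p_{k,a,b}\neq0$.

\section{Fock space}

The Fock space of \cite{CP} is generated from a vacuum $v_\emptyset$ by operators $\alpha_k[\one]$ and $\alpha_k[\pt]$ for $k\neq0$. They satisfy
$$\big[\alpha_k[\one],\alpha_l[\pt]\big]=k\,\delta_{k+l,0},$$
operators with the same label commute, and those with $k>0$ annihilate $v_\emptyset$. Let
$$\mathsf H=\sum_{k>0}\alpha_{-k}[\pt]\alpha_k[\pt],\qquad
\Gamma(z)=\exp\Big(u\sum_{k>0}\alpha_{-k}[\one]z^k\Big)\exp\Big(\sum_{k>0}\alpha_k[\one]z^{-k}\Big),$$
where $u$ is the genus variable. With $\CT$ denoting the constant term in $z$, the Cooper--Pandharipande operator is given by
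\begin{equation}\label{MS}
\sM_S+\frac Qu=\mathsf H+\frac Qu\,\CT\,\Gamma(z).
\end{equation}

The matrix elements of $e^{tQ/u}\exp(t\sM_S)$ are the Severi series of $\PP^1\times\PP^1$ relative to two fibers. We collect them using variables $a_k,b_k$ for $k\neq0$:
$$\sT=e^{tQ/u}\left\langle \exp\Big(\sum_{k>0}\frac{a_k\alpha_k[\pt]+b_k\alpha_k[\one]}{ku}\Big)\,e^{t\sM_S}\exp\Big(\sum_{k>0}\frac{a_{-k}\alpha_{-k}[\pt]+b_{-k}\alpha_{-k}[\one]}{k}\Big)\right\rangle .$$
Here $\langle X\rangle$ is the coefficient of $v_\emptyset$ in $Xv_\emptyset$. The series $\sT$ is the counterpart of the double Hurwitz tau function.

As in Hurwitz theory, $t$ and $u$ are parameters. Fix $t\in\C^*$, let $\K$ be the field of Puiseux series in $u$, and view $\sT$ as an element of $\K[[Q,a,b]]$.

\begin{Theorem}\label{T2}
The series
$$(Q\partial_Q)^j\,\partial_a^I\,\partial_b^J\ \sT(yQ,a,b),$$
for all $y\in\K^*$, $j\geq0$, and multi-indices $I$ and $J$, are algebraically independent over $\K(Q,a,b)$.
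\end{Theorem}

The KP, multi-component KP, and Toda hierarchies all imply algebraic differential equations for their tau functions. Hence $\sT$ is not a tau function of any of them, for any choice of independent flows in the $\K$-span of $Q\partial_Q$, $\partial_{a_k}$, and $\partial_{b_k}$.

\section{Proof of Theorem \ref{T1}}

\subsection{Overview}
Assume $p_g(S)=0$. The degree of $\sZ_\beta(t)$ is roughly quadratic in $\beta$, so products of two large classes cannot reach the highest powers of $t$. A nonlinear equation therefore forces a linear equation for the top coefficients. This use of gaps is modeled on classical arguments for lacunary series; see \cite{LR}. The top coefficients are node polynomials, and the G\"ottsche--Yau--Zaslow formula shows that they satisfy no linear equation.

\subsection{Degree bounds}
Let $H$ be a very ample class. We write
$$|\beta|=\beta\cdot H,\qquad n(\beta)=\tfrac12\,\beta\cdot(\beta-K).$$
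Degrees are taken with respect to $t$, and constants may depend on $H$. For fixed $\gamma\in\Lambda$,
\begin{equation}\label{shift}
n(dH+\gamma)=n(dH)+d\,|\gamma|+O(1).
\end{equation}

\begin{Lemma}\label{deg}
The polynomials $\sZ_\beta$ satisfy:
\begin{enumerate}
\item[(i)] $\deg\sZ_\beta\leq |\beta|^2/2H^2+C|\beta|$ for a constant $C$ and all effective $\beta$,
\item[(ii)] $\deg \sZ_{dH+\gamma}\leq n(dH+\gamma)$ for fixed $\gamma\in\Lambda$ and large $d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Hilb_\beta$ be the space of effective divisors of class $\beta\neq0$. If $n>\dim\Hilb_\beta$, no such divisor contains $n$ general points. So $\deg\sZ_\beta\leq\dim\Hilb_\beta$.

Fix an ample divisor $A$ with $K+A$ effective. The moving part $M$ of an effective divisor $L$ of class $\beta$ is nef. By Kodaira vanishing and Riemann--Roch,
$$h^0(L)=h^0(M)\leq \chi(M+K+A)\leq \tfrac12M^2+C'(1+|M|).$$
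By the Hodge index theorem, $M^2\leq|M|^2/H^2\leq|\beta|^2/H^2$. Adding $\dim\Pic(S)$ proves (i).

For $\beta=dH+\gamma$ with $d$ large, no line bundle of class $\beta$ has higher cohomology. Then $\Hilb_\beta$ has dimension $\chi(L)-1+h^1(\cO_S)=n(\beta)$, since $p_g=0$.
\end{proof}

\begin{Lemma}\label{gap}
Fix $\gamma_0\in\Lambda$ and $c>0$, and let $\omega=dH+\gamma_0$. There is a constant $b$ with the following property for large $d$. If $\beta_1,\dots,\beta_k$ are effective, $\sum|\beta_i|\leq|\omega|$, and $|\beta_i|<|\omega|-b$ for all $i$, then
$$\sum_i\deg\sZ_{\beta_i}\leq n(dH)-cd .$$
\end{Lemma}

\begin{proof}
By Lemma \ref{deg}(i), the sum is at most $(|\omega|-b)|\omega|/2H^2+C|\omega|$. We have $|\omega|=dH^2+O(1)$ and $n(dH)=d^2H^2/2+O(d)$, so a large $b$ suffices.
\end{proof}

\subsection{Node polynomials}
For large $d$, let $n=n(dH)$ and write
\begin{equation}\label{top}
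\sZ_{dH}=\sum_{\delta\geq0}N^\delta(d)\,\frac{t^{n-\delta}}{(n-\delta)!}\ .
\end{equation}
The invariant $N^\delta(d)$ has genus $p_a-\delta$, where $p_a$ is the arithmetic genus of $dH$.

Fix $\delta$. For large $d$, all line bundles $L$ of class $dH$ are $\delta$-very ample. By \cite[Proposition 2.1]{KST}, the $\delta$-nodal curves have codimension $\delta$ in each linear system. The other curves which are nonreduced, or whose normalization has genus at most $p_a-\delta$, have greater codimension. So the stable maps through $n-\delta$ general points are the normalizations $f$ of $\delta$-nodal curves.

If $\mathcal I$ is the ideal of the nodes, the sequence
$$0\to\cO_S\to \mathcal I\otimes L\to f_*N_f\to0$$
shows $H^1(N_f)=0$. The maps are unobstructed, and by generic smoothness each counts once. Hence
\begin{equation}\label{enum}
N^\delta(d)=\int_{\Hilb_{dH}}[\overline V_\delta]\cdot h^{n-\delta},
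\end{equation}
where $V_\delta$ is the $\delta$-nodal locus and $h$ is the divisor of curves through a point.

Let $G_2=-\frac1{24}+\sum_{k,m>0}kq^{km}$, and let a prime denote $q\frac{d}{dq}$. We use the change of variables
$$x=G_2'(q)=q+6q^2+\cdots .$$
The degree of the $\delta$-nodal locus in a single sufficiently ample linear system is a universal polynomial $T_\delta(L)$ in $L^2$, $L\cdot K$, $K^2$, and $c_2(S)$. The G\"ottsche--Yau--Zaslow formula, conjectured in \cite{Go} and proven by Tzeng \cite{T}, states
$$\sum_{\delta\geq0}T_\delta(L)\,x^\delta=\frac{(G_2'/q)^{\chi(L)}\,B_1^{K^2}B_2^{L\cdot K}}{(\Delta G_2''/q^2)^{\chi(\cO_S)/2}}\ ,$$
where $\Delta$ is the discriminant modular form and $B_1,B_2\in1+q\,\C[[q]]$ are universal. For $L=dH$, the series has the form
\begin{equation}\label{GYZ}
\sG(d,x)=\exp\big(d^2H^2A_2(x)+dA_1(x)+A_0(x)\big),\qquad A_2=\tfrac12\log\frac xq\ ,
\end{equation}
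with $A_i\in x\,\C[[x]]$.

\begin{Proposition}\label{node}
For each $\delta$, the number $N^\delta(d)$ agrees for large $d$ with a polynomial $\sN^\delta(d)$. Moreover,
$$\sN(d,x):=\sum_{\delta\geq0}\sN^\delta(d)\,x^\delta=R(d,x)\,\sG(d,x),$$
where $R$ is a nonzero polynomial in $d$ with coefficients in $\C[[x]]$.
\end{Proposition}

If $h^1(\cO_S)=0$, the Proposition follows from \eqref{enum}, and $R$ is the number of line bundles in a numerical class. Irregular surfaces are treated in Section \ref{irr}.

\begin{Proposition}\label{ode}
No nonzero operator $\sum_k b_k(d,x)(x\partial_x)^k$ with $b_k\in\C[d,x]$ annihilates $\sN(d,x)$.
\end{Proposition}

\begin{proof}
Let $\phi=H^2\,x\partial_xA_2$. By \eqref{GYZ} and induction,
$$(x\partial_x)^k\,\sN=R_k\,\sG,$$
where $R_k\in\C[[x]][d]$ has degree $\deg_dR+2k$, and its leading coefficient is $\phi^k$ times that of $R$. Suppose $\sum_kb_kR_k=0$ with some $b_k\neq0$. The highest power of $d$ gives a nonzero polynomial equation for $\phi$ over $\C[x]$. Since
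$$\phi=\frac{H^2}{2}\left(1-\frac{G_2'}{G_2''}\right),\qquad x=G_2',$$
the series $G_2'$ and $G_2''$ are then algebraically dependent. However, $G_2,G_2',G_2''$ generate the ring of quasimodular forms, which is a polynomial ring in three variables \cite{Z}.
\end{proof}

\subsection{Linearization}\label{lin}
Since $t\in\mathcal A$, we may replace $\partial_t$ by $\theta=t\partial_t$. For $\iota=(\lambda,I,j)$, let $\sZ^\iota=\sigma_\lambda D^I\theta^j\sZ^S$. Suppose the $\sZ^\iota$ satisfy a nonzero polynomial $P$ over $\mathcal A[y^{\pm1}]$ in variables $X_\iota$. Choose $P$ of least total degree, and write
$$\frac{\partial P}{\partial X_\iota}(\sZ)=\sum_\gamma p_{\iota,\gamma}(t,y)\,Q^\gamma .$$
By minimality, the set $\Sigma$ of classes $\gamma$ for which some $p_{\iota,\gamma}\neq0$ is nonempty.

We now choose $H$. Near a given ample class, only finitely many $\gamma\in\Sigma$ can minimize $\gamma\cdot H$. So on some open subset of the ample cone, a fixed $\gamma_0\in\Sigma$ is the unique minimizer. The polynomials
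$$\ell_\lambda(\beta,y,t,\theta)=\sum_{I,j}p_{(\lambda,I,j),\gamma_0}(t,y)\,\beta^I\theta^j$$
do not all vanish, say $\ell_{\lambda_0}\neq0$. Take for $H$ a very ample multiple of a general rational point of the open set. Then $\ell_{\lambda_0}(dH,y,t,\theta)$ is a nonzero polynomial, and the numbers $\lambda(H)$ are distinct for the finitely many $\lambda$ occurring in $P$.

Let $\omega=dH+\gamma_0$ with $d$ large. The coefficient of $Q^\omega$ in $P(\sZ)$ is a sum of terms
$$a_\gamma(t,y)\,\sZ^{\iota_1}_{\beta_1}\cdots\sZ^{\iota_k}_{\beta_k},\qquad \gamma+\beta_1+\dots+\beta_k=\omega,$$
with $\deg a_\gamma=O(d)$ uniformly. By Lemma \ref{gap}, there is a constant $b\geq|\gamma_0|$ such that the terms with all $|\beta_i|<|\omega|-b$ have degree at most $n(dH)-d$. Every other term has exactly one factor with $|\beta_i|\geq|\omega|-b$. These terms therefore sum to
$$\sum_{|\gamma|\leq b}\ \sum_\iota p_{\iota,\gamma}\,\sZ^\iota_{\omega-\gamma}\ .$$
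If $\gamma\in\Sigma$ and $\gamma\neq\gamma_0$, then $|\gamma|\geq|\gamma_0|+1$. By Lemma \ref{deg}(ii) and \eqref{shift}, the contribution of $\gamma$ has degree at most $n(dH)-d+O(1)$. Since $P(\sZ)=0$, the same bound holds for the contribution of $\gamma_0$, which is
$$\sum_\lambda y^{d\lambda(H)}\,\ell_\lambda(dH,y,t,\theta)\,\sZ_{dH}\ .$$
For large $d$, distinct $\lambda$ contribute disjoint sets of powers of $y$. Selecting a nonzero coefficient of $\ell_{\lambda_0}$ with respect to $y$, we obtain polynomials $e_0,\dots,e_r\in\C[d,\theta]$, not all zero, with
\begin{equation}\label{linear}
\deg\ \sum_{j=0}^r t^j\,e_j(d,\theta)\,\sZ_{dH}\ \leq\ n(dH)-d+O(1).
\end{equation}

\subsection{Conclusion}\label{concl}
With $n=n(dH)$, define polynomials in $d$ and $\delta$ by
$$c_j(d,\delta)=e_j(d,n-\delta)\,(n-\delta+1)\cdots(n-\delta+j).$$
They do not all vanish. Fix $m\in\Z$, and set $N^\delta=0$ for $\delta<0$. By \eqref{top}, the coefficient of $t^{n-m}/(n-m)!$ in the sum \eqref{linear} is
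$$\sum_j c_j(d,m+j)\,N^{m+j}(d).$$
It vanishes for large $d$. The same expression with $\sN^{m+j}$ in place of $N^{m+j}$ is a polynomial in $d$, and so vanishes identically. Summing over $m$ gives
$$\sum_{j=0}^r x^{r-j}\,c_j(d,x\partial_x)\,\sN(d,x)=0,$$
which contradicts Proposition \ref{ode}. The Theorem is proven for $\sZ^S$.

We have used only Lemma \ref{deg} and Proposition \ref{node}, so it remains to check these for $\sY^S$. For $\omega\neq0$, the difference $\sY_\omega-\sZ_\omega$ is a linear combination of products $\sZ_{\beta_1}\cdots\sZ_{\beta_k}$ with $k\geq2$, $\beta_i\neq0$, and $\sum\beta_i=\omega$. The bound in Lemma \ref{deg}(i) is superadditive, so it holds for $\sY^S$.

For $\omega=dH+\gamma$, each such product has degree at most $n(\omega)-d+O(1)$. This follows from Lemma \ref{gap} if all $|\beta_i|<|\omega|-b$, and from Lemma \ref{deg}(ii) and \eqref{shift} otherwise. Hence Lemma \ref{deg}(ii) and Proposition \ref{node} also hold for $\sY^S$. \qed

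\section{Irregular surfaces}\label{irr}

We prove Proposition \ref{node} when $h^1(\cO_S)>0$. The curves now move over the Picard variety, so node polynomials for families are needed.

Let $\pi:\mathcal S\to B$ be a smooth projective family of possibly disconnected surfaces over a nonsingular projective base, and let $\mathcal C\subset\mathcal S$ be a relative effective divisor. Laarakker defines classes $\nu_\delta(\mathcal C)\in H^{2\delta}(B,\mathbb Q)$, with $\nu_0=1$, and proves the following \cite[Theorem A, Section 3, Lemma 5.4]{La}. In (b) and (c), $\cO(\mathcal C)$ is assumed to be $\delta$-very ample and without higher cohomology on the fibers.
\begin{enumerate}
\item[(a)] $\nu_\delta(\mathcal C)$ is a universal polynomial in the classes $\epsilon_{ijk}=\pi_*\big([\mathcal C]^i\,c_1(T_\pi)^j\,c_2(T_\pi)^k\big)$.
\item[(b)] For a disjoint union of families, $\nu_\delta(\mathcal C_1\sqcup\mathcal C_2)=\sum_i\nu_i(\mathcal C_1)\,\nu_{\delta-i}(\mathcal C_2)$.
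\item[(c)] If $B$ is a bundle of complete linear systems and $\mathcal C$ is the universal divisor, then $\nu_\delta(\mathcal C)=[\overline V_\delta]$.
\end{enumerate}

Let $J=\Pic^0(S)$, and let $\mathcal P\in H^1(S)\otimes H^1(J)$ be the class of the normalized Poincar\'e bundle. For large $d$, each component of $\Hilb_{dH}$ is a projective bundle $\PP(\mathcal V_d)$ over $J$, and its universal divisor has class $dH+\mathcal P+h$. All components contribute equally to \eqref{enum}.

Regard $h$ as a variable. Substitute $dH+\mathcal P+h$ for $[\mathcal C]$ in the universal polynomials and sum over $\delta$. We obtain a series
$$\mathsf F_d\in H^*(J)[[h]]$$
whose coefficients are polynomials in $d$. By (c) for a single linear system, replacing $\mathcal P$ by $0$ gives $\sG_d=\sG(d,h)$.

\begin{Lemma}\label{second}
We have $\mathsf F_{d+1}\,\mathsf F_{d-1}\,\sG_d^2=\mathsf F_d^2\,\sG_{d+1}\,\sG_{d-1}$.
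\end{Lemma}

\begin{proof}
We use disjoint unions, as in \cite{Go}. It suffices to prove the identity up to cohomological degree $2\delta$, for fixed $\delta$ and large $d$.

Let $B=J\times\PP^\delta$, and let $\eta$ be the sum of the hyperplane class and a sufficiently ample class on $J$. For $e\in\{d-1,d,d+1\}$, the classes $eH+\mathcal P+\eta$ and $eH+\eta$ on $S\times B$ are represented by relative effective divisors. Indeed, the direct images of the corresponding line bundles are globally generated of rank greater than $\dim B$, so they have nowhere vanishing sections.

Each $\epsilon_{ijk}$ has degree at most 2 in $e$. The coefficient of $e^2$ does not involve $\mathcal P$, since $H^2\cdot\mathcal P=0$. So the two disjoint unions of four families indicated by the two sides of the identity have the same classes $\epsilon_{ijk}$. By (a) and (b), the identity holds after the substitution $h=\eta$. The substitution is injective in degrees at most $2\delta$.
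\end{proof}

By Lemma \ref{second}, $\log(\mathsf F_d/\sG_d)$ has degree at most 1 in $d$. It vanishes on restriction to a point of $J$, so it lies in the nilpotent ideal $H^{>0}(J)[[h]]$. Therefore
$$\mathsf F_d=\sG_d\sum_i \rho_i(d,h),$$
where $\rho_i$ is a polynomial in $d$ with coefficients in $H^{2i}(J)[[h]]$. Let $\kappa=\dim J$, and push \eqref{enum} forward to $J$. Up to the number of components, we find
$$R(d,x)=\sum_{i=0}^{\kappa} x^i\int_J \rho_i(d,x)\,s_{\kappa-i}(\mathcal V_d),$$
where $s_j$ denotes the Segre class. By Grothendieck--Riemann--Roch,
$$\mathrm{ch}(\mathcal V_d)=\chi(dH)+\tfrac12\,\pi_*\big((dH-\tfrac12K)\,\mathcal P^2\big)+\tfrac1{24}\,\pi_*\mathcal P^4 .$$
So $R$ is polynomial in $d$. The coefficient of $d^\kappa$ in $R(d,0)$ is a nonzero multiple of $\int_J\pi_*(H\mathcal P^2)^\kappa$. This integral is nonzero, because the pairing on $H^1(S)$ defined by $H$ is nondegenerate by hard Lefschetz. \qed

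\section{Proof of Theorem \ref{T2}}

\subsection{Overview}
We first write the $Q^m$ coefficient of $\sT$ as an integral over $m$ interacting particles. The formula is an application of Wick's theorem, and is a summed form of the floor diagram expansion of \cite{BG}. An equation for $\sT$ then yields an identity among the integrands, similar to Hirota's multi-soliton conditions \cite{Hi}. For KP solitons, the pair interaction is a rational function. For $\sM_S$, it is the exponential of a rational function, and the identity cannot hold.

\subsection{Integral formula}
Let
$$\mathsf k(z)=\sum_{k>0}k^2z^k=\frac{z(1+z)}{(1-z)^3}\ ,\qquad \mathsf k(1/z)=-\mathsf k(z).$$
For a subset $U$ of $[m]=\{1,\dots,m\}$, define
$$\mathsf E(U)=\sum_{i,j\in U,\ i<j}(s_j-s_i)\,\mathsf k(z_j/z_i).$$
The rational function $\mathsf E(U)$ is symmetric in the pairs $(s_i,z_i)$ for $i\in U$. We write $\CT$ for the constant term after expansion in the region $|z_1|\gg\dots\gg|z_m|$.

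\begin{Proposition}\label{gas}
We have $\sT=\sT_0\sW$, where
\begin{align*}
\sT_0&=\exp\Big(\sum_{k>0}\frac{a_kb_{-k}+b_ka_{-k}+kt\,b_kb_{-k}}{ku}\Big),\\
\sW&=\sum_{m\geq0}\Big(\frac{tQ}{u}\Big)^m\int_{0<s_1<\dots<s_m<1}\CT\ \exp\Big(tu\,\mathsf E([m])+\sum_{i=1}^m\xi(s_i,z_i)\Big)\,ds,\\
\xi(s,z)&=\sum_{k>0}(a_k+kts\,b_k)\,z^k+\sum_{k>0}\big(a_{-k}+kt(1-s)\,b_{-k}\big)\,z^{-k}.
\end{align*}
\end{Proposition}

\begin{proof}
For all $k\neq0$, we have $[\mathsf H,\alpha_k[\one]]=-k\,\alpha_k[\pt]$ and $[\mathsf H,\alpha_k[\pt]]=0$. So the conjugate $\Gamma(s,z)=e^{ts\mathsf H}\,\Gamma(z)\,e^{-ts\mathsf H}$ is obtained from $\Gamma(z)$ by replacing $\alpha_k[\one]$ with $\alpha_k[\one]-kts\,\alpha_k[\pt]$. Expanding the exponential of \eqref{MS} in powers of $Q$ gives
$$e^{tQ/u}e^{t\sM_S}=\sum_{m\geq0}\Big(\frac{tQ}{u}\Big)^m\int_{0<s_1<\dots<s_m<1}\CT\ \Gamma(s_1,z_1)\cdots\Gamma(s_m,z_m)\ e^{t\mathsf H}\,ds .$$
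In the definition of $\sT$, the operator $e^{t\mathsf H}$ replaces $a_{-k}$ by $a_{-k}+kt\,b_{-k}$ in the vector on its right.

Now move all annihilation operators to the right. For $i<j$, the commutator
$$\big[\alpha_k[\one]-kts_i\,\alpha_k[\pt],\ \alpha_{-k}[\one]+kts_j\,\alpha_{-k}[\pt]\big]=k^2t\,(s_j-s_i)$$
produces the term $tu\,\mathsf E([m])$. The commutators of $\Gamma(s,z)$ with the two outer exponentials produce $\xi(s,z)$. The commutator of the outer exponentials with each other produces $\sT_0$.
\end{proof}

After an invertible linear change in each pair $(a_k,b_k)$, we may assume
$$\sum_{i\in U}\xi(s_i,z_i)=\sum_{k\neq0}\big(a_k\,p_k(U)+b_k\,r_k(U)\big),\qquad p_k(U)=\sum_{i\in U}z_i^k,\quad r_k(U)=\sum_{i\in U}s_iz_i^k .$$
The change does not affect the statement of Theorem \ref{T2}.

\subsection{Removing the integral}
Let $\mathsf D=\prod_{i\neq j}(1-z_i/z_j)$, and consider the ring
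$$\mathcal R=\C[s_1,\dots,s_m,z_1^{\pm1},\dots,z_m^{\pm1},\mathsf D^{-1}].$$
The symmetric group $\mathfrak S_m$ acts by permuting the pairs $(s_i,z_i)$. Let $\mathcal B\subset\mathcal R$ be the algebra generated by $p_k([m])$ and $r_k([m])$ for $k\neq0$.

\begin{Lemma}\label{dense}
Let $\Psi\in\mathcal R^{\mathfrak S_m}$. If $\int_{0<s_1<\dots<s_m<1}\CT(\Psi f)\,ds=0$ for all $f\in\mathcal B$, then $\Psi=0$.
\end{Lemma}

\begin{proof}
The $p_k$ generate the symmetric Laurent polynomials in $z$, so $\mathsf D\in\mathcal B$. By the Vandermonde determinant, $\mathcal R$ is the polynomial ring in $r_1,\dots,r_m$ over $\C[z^{\pm1},\mathsf D^{-1}]$. Hence $\mathcal R^{\mathfrak S_m}=\mathcal B[\mathsf D^{-1}]$.

Let $\overline\Psi$ be obtained by conjugating the coefficients of $\Psi$ and inverting the $z_i$. For large $N$, the element $f=\mathsf D^N\overline\Psi$ lies in $\mathcal B$, and $\Psi f$ is a Laurent polynomial in $z$. For real $s$, the constant term of $\Psi f$ is the average of the nonnegative function $\mathsf D^N|\Psi|^2$ over the torus $|z_i|=1$. The integral vanishes only if $\Psi=0$.
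\end{proof}

For a set partition $\varpi$ of $[m]$, let $\mathsf E_\varpi=\sum_{U\in\varpi}\mathsf E(U)$. We view $\exp(tu\,\mathsf E_\varpi)$ in the field of Puiseux series in $u$ over $\C(s,z)$.

\begin{Lemma}\label{indep}
The series $\exp(tu\,\mathsf E_\varpi)$ are linearly independent over $\K(s,z)$.
\end{Lemma}

\begin{proof}
Take a relation with the fewest terms and divide by one of them:
$$1+\sum_{\varpi\neq\varpi_0}c_\varpi\exp\big(tu(\mathsf E_\varpi-\mathsf E_{\varpi_0})\big)=0 .$$
Differentiation by $s_i$ gives a shorter relation. So for each $\varpi$ with $c_\varpi\neq0$,
$$\frac{\partial_{s_i}c_\varpi}{c_\varpi}=-tu\,\partial_{s_i}(\mathsf E_\varpi-\mathsf E_{\varpi_0}).$$
The left side vanishes at $s_i=\infty$, and the right side is independent of $s$. Both are therefore zero, for every $i$. Since $\mathsf E_\varpi$ is homogeneous linear in $s$, we find $\mathsf E_\varpi=\mathsf E_{\varpi_0}$. But $\mathsf E_\varpi$ has a pole along $z_i=z_j$ exactly when $i$ and $j$ lie in the same block, so $\varpi=\varpi_0$, a contradiction.
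\end{proof}

\subsection{Conclusion}
Suppose Theorem \ref{T2} fails. A relation involves finitely many $y$ and finitely many derivations, among which we include $Q\partial_Q$. With respect to these derivations, the series $\sW(yQ,a,b)$ are differentially algebraically dependent over $\K(Q,a,b,\sT_0)$.

Each generator of the latter field is killed by $Q\partial_Q$ or by $Q\partial_Q-1$, so the field is differentially algebraic over $\K$. Differential transcendence degree is additive in towers \cite[Chapter II]{Ko}. Hence there is a relation with constant coefficients,
\begin{equation}\label{rel}
P(L_1\sW,\dots,L_M\sW)=0,\qquad 0\neq P\in\K[X_1,\dots,X_M].
\end{equation}
The $L_c$ are distinct operators, each of the form $(Q\partial_Q)^j\partial_a^I\partial_b^J$ composed with a shift $Q\mapsto yQ$.

Such an operator multiplies the integrand of Proposition \ref{gas} on a set $U$ of particles by
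$$L_c(U)=y^{|U|}\,|U|^j\prod_kp_k(U)^{I_k}\,r_k(U)^{J_k}.$$
Let $L(U)=(L_1(U),\dots,L_M(U))$. Let $e=\deg P\geq1$, and let $P_l$ be the symmetric multilinear form associated to the degree $l$ part of $P$.

A product of integrals over simplices is a sum over shuffles of integrals over one simplex. So for $m\geq1$, the $Q^m$ coefficient of \eqref{rel} gives
$$\int_{0<s_1<\dots<s_m<1}\CT\Big(\Psi_m\,\exp\sum_{k\neq0}\big(a_kp_k([m])+b_kr_k([m])\big)\Big)\,ds=0,$$
where
$$\Psi_m=\sum_{l=1}^e\ \sum_{U_1\sqcup\dots\sqcup U_l=[m]}P_l\big(L(U_1),\dots,L(U_l)\big)\,\exp\Big(tu\sum_{i=1}^l\mathsf E(U_i)\Big).$$
The inner sum is over ordered decompositions, with empty parts allowed. The coefficient of each power of $u$ in $\Psi_m$ lies in $\mathcal R^{\mathfrak S_m}$. Expanding in $a$ and $b$ and applying Lemma \ref{dense}, we find $\Psi_m=0$.

A set partition with $e$ nonempty blocks occurs in $\Psi_m$ only for $l=e$. By Lemma \ref{indep},
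\begin{equation}\label{van}
P_e\big(L(U_1),\dots,L(U_e)\big)=0
\end{equation}
for all disjoint nonempty sets $U_1,\dots,U_e$. The sizes of the sets and the values of their variables can be chosen independently.

Finally, the values of the vectors $L(U)$ span $\K^M$. To see this, write a linear relation among their coordinates, for $|U|=m$, as
$$\sum_{I,J}\Big(\sum_{y,j}c_{y,j,I,J}\,y^m m^j\Big)\,p^Ir^J=0 .$$
For large $m$, the finitely many $p_k$ and $r_k$ which occur are algebraically independent: their Jacobian with respect to $(z,s)$ is block triangular, with diagonal blocks $(kz_i^{k-1})$ and $(z_i^k)$ of full rank. So each inner sum vanishes for all large $m$. The sequences $y^mm^j$ are linearly independent, so all $c_{y,j,I,J}$ vanish.

By multilinearity, \eqref{van} now implies $P_e=0$, which contradicts $e=\deg P$. \qed

\section{Further directions}

\subsection{Equations of infinite order}
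Theorems \ref{T1} and \ref{T2} concern relations among finitely many derivatives and shifts. They are consistent with the evolution equation defined by $\sM_S$, the Virasoro constraints, and the Dubrovin--Zhang hierarchy, each of which involves infinitely many variables or derivatives. They also do not exclude an efficient algorithm. We do not know whether $N_{g,d}$ can be computed in time polynomial in $d$.

\subsection{One relative divisor}
The Caporaso--Harris series of $\PP^2$ relative to a line is not covered by Theorem \ref{T2}. Lemma \ref{dense} uses both positive and negative powers of $z$, and hence both relative divisors. We expect the same independence to hold for the plane. The method of Section \ref{lin} should reduce the question to the linear equations satisfied by relative node polynomials.

\end{document}
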